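\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\sm}{\setminus}
\newcommand{\ms}{\medskip}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}
\title{Good elliptic operators with several poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David and Mayboroda found a scalar elliptic operator on the complement of the four corners Cantor set whose elliptic measure with pole at infinity is the natural measure. We show that on this set the elliptic measures at two poles can be prescribed at the same time, subject only to the necessary conditions (doubling, and a H\"older continuous ratio), and that this is false for three poles. In dimensions $n\geq3$ the number of poles is unlimited. For every uniform domain with compact boundary and the capacity density condition, we characterize the finite families of elliptic measures, and realize each one with a smooth scalar coefficient.
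\end{abstract}

\maketitle

\noindent{\bf Key words:} Elliptic measure, Green function, Boundary Harnack principle, Resistor network, Cantor set.

\ms\noindent AMS classification 35J15, 35J08, 31B25, 35J25.

\tableofcontents

\section{Introduction}

Harmonic measure detects rectifiability. If it is absolutely continuous with respect to $\H^{n-1}$ on a piece of boundary of finite measure, then it is rectifiable there \cite{AHM3TV}, and quantitative absolute continuity has a geometric characterization \cite{AHMMT}. On the four corners Cantor set $K\subset[-\frac12,\frac12]^2$ it is carried by a set of dimension less than $1$ \cite{Car}.

General elliptic operators are much more flexible. On a half plane this goes back to \cite{CFK}, where quasiconformal mappings produce singular elliptic measures. David and Mayboroda \cite{DM} went the other way, and found an operator
\begin{equation}\label{op}
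L=\dv a\nabla,\qquad C^{-1}\le a\le C,
\end{equation}
with $a$ scalar and continuous on $\R^2\sm K$, for which $\omega_L^\infty$ is the natural probability measure on $K$. Perstneva \cite{Pe} did the same for Koch-type snowflakes. For some Ahlfors regular sets of dimension less than $1$, even the usual harmonic measure is comparable to the Hausdorff measure \cite{DJJ,CJT}.

These results control one pole. At other poles, the theorem of \cite{DM} gives the measure only up to a bounded factor, as Harnack's inequality does. Here we ask for the exact measures at several poles. Given a domain $\Omega\subset\R^n$ with boundary $E$, points $X_1,\dots,X_k\in\Omega$, and probability measures $\mu_1,\dots,\mu_k$ on $E$, is there one operator $L$ such that $\omega_L^{X_i}=\mu_i$ for all $i$?

Suppose that $\Omega$ is uniform and satisfies the capacity density condition, as $\R^2\sm K$ does. The classical theory gives two necessary conditions. First, there are $C,\alpha>0$ such that $\mu=\mu_1$ satisfies
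\begin{equation}\label{adm}
\mu(B(\xi,2r))\le C\mu(B(\xi,r))\quad\text{and}\quad
\mu(B(\xi,r))\le C\Big(\frac rR\Big)^{n-2+\alpha}\mu(B(\xi,R))
\end{equation}
for $\xi\in E$ and $0<r\le R\le\diam E$. Second, by the boundary Harnack principle,
\begin{equation}\label{hol}
\text{each $\mu_i$ has a positive H\"older continuous density with respect to $\mu_1$.}
\end{equation}

Our main result is that there is no other condition when $n\ge3$, whatever the number of poles, and that $L$ can be taken as in \eqref{op} with $a\in C^\infty(\Omega)$. The same holds on $\R^2\sm K$ with two poles, and this contains the theorem of \cite{DM}. See Theorem \ref{main}. On $K$ the number two is optimal: with three poles there is a new obstruction, even for matrix coefficients (Theorem \ref{three}). We know of no earlier result of this kind for $k\ge2$, even in a ball.

We keep the guiding idea of \cite{DM}, which is to choose the Green function first and the coefficient afterwards. But one scalar coefficient must now serve $k$ Green functions, and it can no longer be read off from level lines. So we view the $k$ functions as a map $U$ from a graph to $\R^k$. The equation says that the points $U_v$ are in equilibrium when each edge is a spring, whose stiffness is its conductance. If this framework is rigid and all the springs are taut, then any small error can be cancelled by changing the stiffnesses. This is a standard principle for tensegrities \cite{RW}.

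The difficulty is that the natural choice of $U$ may be far from rigid; it lies on a line when the $\mu_i$ are equal. We therefore replace each vertex with a small simplex. The simplices shrink slowly enough to dominate the oscillation of the densities, and this is where \eqref{hol} is used.

In Section \ref{S2} we pass from rigid networks to smooth coefficients. The networks are built in Section \ref{S3}, and the main theorem is stated and proved in Section \ref{S4}. Section \ref{S5} contains the obstruction for three poles, and an Ahlfors regular Cantor set that carries no good operator at all.

\section{About networks and the equation $\dv a\nabla u=0$}\label{S2}

Throughout, $\Omega\subset\R^n$, $n\geq2$, is a connected open set with compact boundary $E$. We assume the capacity density condition: the capacity of $\overline B(\xi,r)\sm\Omega$ in $B(\xi,2r)$ is at least $C^{-1}r^{n-2}$ for $\xi\in E$ and small $r$. If $\Omega$ is unbounded, we count $\infty$ as one of its points.

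Let $H$ be the completion, for the norm $\|\nabla u\|_2$, of the functions on $\Omega$ that have a finite Dirichlet integral and vanish near $E$. Let $L=\dv A\nabla$, with $A$ real, bounded and uniformly elliptic. The solution with data $\varphi\in C_c^\infty(\R^n)$ is the function $h\in\varphi+H$ such that $\int A\nabla h\cdot\nabla\psi=0$ for all $\psi\in H$. It is bounded and H\"older continuous up to $E$, and $\omega_L^X$ is defined by $h(X)=\int\varphi\,d\omega_L^X$. Elements of $H$ are free at infinity, so no flux escapes there and $\omega_L^X$ is a probability measure. This is the usual definition when $\Omega$ is bounded or $n=2$.

Fix distinct poles $X_1,\dots,X_k\in\Omega$. Cut every dyadic Whitney cube of $\Omega$ into $2^{Nn}$ equal cubes, called tiles. Consider a connected graph of bounded degree, with vertex set $V$ and graph distance $d$. We say that it is \emph{drawn in $\Omega$} if, for some $N$, the tiles are partitioned into families indexed by $V$ with the following properties. We call cell, and denote by $P_v$, the interior of the union of the closed tiles of $v$.
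\begin{itemize}
\item Each family is connected through faces and has a bounded number of tiles, except that one cell also contains a neighborhood of $\infty$ if $\Omega$ is unbounded.
\item If $vw$ is an edge, $P_v$ and $P_w$ share a face of some tile.
\item If $P_v$ and $P_w$ touch, then $d(v,w)\le C$.
\item There are distinct vertices $o_1,\dots,o_k$ with $X_i\in P_{o_i}$.
\end{itemize}
Let $\ell_v$ be the side of the smallest tile of $P_v$, and $\xi_v$ a point of $E$ closest to $P_v$. Notice that $\ell_w\le C^{d(v,w)}\ell_v$.

Choose a ball $B_v$ of radius $\approx\ell_v$ with $3B_v\subset P_v$, centered at $X_i$ when $v=o_i$. If $X_i=\infty$, use a large round annulus instead. Write $\lambda_v(u)$ for the mean of $u$ on $B_v$. Finally, suppose that the edges carry conductances $c_{vw}\approx\ell_v^{n-2}$. Let $\cT$ be the product over the edges of the intervals $[\frac12c_{vw},2c_{vw}]$, with the product topology. For $t\in\cT$ we set $t_{vw}=0$ when $vw$ is not an edge.

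Media of high contrast are known to behave like networks \cite{BP,CS}. We need a version for infinite networks in which the errors decay as fast as we like.

\begin{lemma}\label{eff}
Let $\eta>0$. There are functions $a_t\in C^\infty(\Omega)$, $t\in\cT$, which lie between two positive constants, and continuous functions $r_{vw}=r_{wv}$ on $\cT$, $v\ne w$, such that
\begin{equation}\label{rsmall}
|r_{vw}(t)|\le\eta^{d(v,w)}\ell_v^{n-2}
\end{equation}
and the following holds. If $h$ is the solution with data $\varphi$ for $\dv a_t\nabla$, and $h_v=\lambda_v(h)$, then $h_{o_i}=h(X_i)$ and
\begin{equation}\label{harm}
\sum_{w\neq v}\big(t_{vw}+r_{vw}(t)\big)(h_v-h_w)=0\quad\text{for all }v\in V.
\end{equation}
\end{lemma}

\begin{proof}
We choose $\tau$ small, then $\Lambda$ large, then $\varepsilon$ small. Up to similarities there are finitely many configurations of a cell and its neighbors, so all estimates are uniform in the vertices.

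Let $D_v$ be the set of points of $P_v$ at distance more than $\tau\ell_v$ from $\partial P_v$ in the supremum norm. It is a connected Lipschitz domain. Set $M=\Omega\sm\bigcup D_v$. For each edge $vw$, take the middle third of a face shared by the two cells, and let $R_{vw}$ be the box with this cross-section that goes from $D_v$ to $D_w$. Its length is $\tau(\ell_v+\ell_w)$, and we call $b_{vw}$ the quotient of this length by the area of the cross-section. Set
$$
a=a_t=\tau^2+(\Lambda-\tau^2)\sum_v\widetilde 1_{D_v}+\sum_{vw}t_{vw}b_{vw}\widetilde 1_{R_{vw}}.
$$
Here $\widetilde1_S$ is a smooth function with values in $[0,1]$, supported in $S$, and equal to $1$ at the points of $S$ at distance at least $\varepsilon\ell_v$ from $\partial S$. Thus $\tau^2\le a\le C\tau$ on $M$. Since $a$ is constant around the poles, the mean value property gives $h_{o_i}=h(X_i)$. At $\infty$ this uses the absence of flux.

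Write $\cE(u,u')=\int a\nabla u\cdot\nabla u'$ and $\cE(u)=\cE(u,u)$. Let $\Psi_v\in H$ minimize $\cE$ under the constraints $\lambda_w(\Psi_v)=\delta_{vw}$, $w\in V$. It is $\cE$-orthogonal to all the functions of $H$ whose means $\lambda_w$ vanish. Define
$$r_{vw}(t)=-\cE(\Psi_v,\Psi_w)-t_{vw}.$$
When $t$ converges in $\cT$, $a_t$ converges pointwise and boundedly, so $\Psi_v$ converges in $H$. Hence $r_{vw}$ is continuous.

We compare $\Psi_v$ with a function $\phi_v$ that equals $1$ on $D_v$, is affine on the boxes attached to $D_v$, and vanishes on the other $D_w$, on the other boxes, and at distance more than $C\tau\ell_v$ from $P_v$. We can take $|\nabla\phi_v|\le C(\tau\ell_v)^{-1}$, so that $\tau^2\int|\nabla\phi_v|^2\le C\tau\ell_v^{n-2}$. Therefore, for $w\ne v$,
\begin{equation}\label{phi}
\cE(\Psi_v)\le\cE(\phi_v)\le C\ell_v^{n-2},\qquad
|\cE(\phi_v,\phi_w)+t_{vw}|\le(C\tau+C_\tau\varepsilon)\ell_v^{n-2}.
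\end{equation}

Fix $v$ and write $u=\Psi_v$. Choose $d_0$ so that two cells that touch a common cell are at graph distance at most $d_0$. Set
$$I_w=\int_{P_w}a|\nabla u|^2,\qquad I_w^*=\max\{I_y\,;\,d(y,w)\le d_0\}.$$
Outside of the $\overline B_w$, $u$ solves $\dv a\nabla u=0$, so $\nabla u$ is locally in some $L^p$, $p>2$, with a scale invariant bound \cite{Me}. By H\"older's inequality, the layer of $D_y$ where $a\ne\Lambda$ is negligible when $\varepsilon$ is small, and we get
\begin{equation}\label{flat}
\int_{D_y}|\nabla u|^2\le2\Lambda^{-1}I_w^*\quad\text{when $P_y$ touches or equals $P_w$.}
\end{equation}

We first estimate $z=\phi_v-u$. Its means vanish, so $\cE(z)=\cE(\phi_v,z)$. In this last integral, the term $\tau^2$ of $a$ contributes at most $C\tau^{1/2}\ell_v^{n-2}$, by Cauchy--Schwarz. Up to an error $C_\tau\varepsilon^{1/2}\ell_v^{n-2}$, the box $R_{vw}$ contributes $t_{vw}$ times the difference of the means of $z$ on its two ends. These means are at most $C_\tau\Lambda^{-1/2}$, by \eqref{flat} and the trace and Poincar\'e inequalities in $D_v$ and $D_w$. So $\ell_v^{2-n}\cE(z)$ is as small as we want. With \eqref{phi}, this proves \eqref{rsmall} when $d(v,w)\le4d_0$.

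Next we claim that, with $\vartheta$ as small as we want,
\begin{equation}\label{contr}
I_w\le\vartheta I_w^*\quad\text{when }d(v,w)>d_0.
\end{equation}
Let $y$ run over the cells that touch or equal $P_w$. Since $\lambda_y(u)=0$, \eqref{flat} shows that $u|_{D_y}$ has an extension $u_y$, supported in $P_y$, with $\int|\nabla u_y|^2\le C_\tau\Lambda^{-1}I_w^*$. Let $\chi$ equal $1$ on $P_w$, vanish at distance more than $C^{-1}\ell_w$ from it, and satisfy $|\nabla\chi|\le C'\ell_w^{-1}$. The function $\zeta=u-\sum_yu_y$ vanishes on the $D_y$, and each point of the support of $\chi$ is within $C\tau\ell_w$ of a cube of side $\tau\ell_w$ contained in some $D_y$. By Poincar\'e's inequality at that scale, and because $a\ge\tau^2$,
$$\int\zeta^2|\nabla\chi|^2\le C\tau^2(\tau^{-2}+C_\tau\Lambda^{-1})I_w^*\le CI_w^*.$$
All the means of $u_w+\chi^2\zeta$ vanish, so this function is orthogonal to $u$. That is,
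$$\int_{D_w}a|\nabla u|^2+\int_Ma\chi^2|\nabla u|^2=-\int_Ma\nabla u\cdot\Big(\nabla u_w-\chi^2\sum_y\nabla u_y+2\chi\zeta\nabla\chi\Big).$$
The left side is at least $I_w$. Since $a\le C\tau$ on $M$, the right side is at most $(C\tau+C_\tau\Lambda^{-1})^{1/2}I_w^*$. This proves \eqref{contr}.

By iteration, $I_w\le C\vartheta^{d(v,w)/d_0-1}\ell_v^{n-2}$. Since $\cE(\Psi_v,\Psi_w)=\cE(\Psi_v,\phi_w)$, Cauchy--Schwarz now gives \eqref{rsmall} for $d(v,w)>4d_0$.

Finally, $\cE(\Psi_v,\psi)=\sum_w\cE(\Psi_v,\Psi_w)\lambda_w(\psi)$ when $\psi\in H$ vanishes near $E$. This extends to every bounded $\psi$ with a finite Dirichlet integral: cut $\psi$ off at graph distance $m$ from $v$, and let $m\to\infty$ using the decay of $I_w$. The left side vanishes for $\psi=h$ and for $\psi=1$, and these two identities give \eqref{harm}.
\end{proof}

Now we remove the errors $r_{vw}$. A \emph{stress} is a real function $s$ on unordered pairs of distinct vertices, and a \emph{load} is a function from $V$ to $\R^k$. For $U:V\to\R^k$ and $h:V\to\R$, set
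$$\cL_sU(v)=\sum_ws_{vw}(U_v-U_w),\qquad\langle U,h\rangle_s=\sum_{\{v,w\}}s_{vw}(U_v-U_w)(h_v-h_w).$$
If $s$ has finite support, then $\langle U,h\rangle_s=\sum_vh_v\cL_sU(v)$. We say that $U$ is \emph{rigid} if for each pair $v\ne w$ there is a stress $s^{vw}$, carried by the edges within distance $Cd(v,w)$ of $v$, such that
\begin{equation}\label{rigid}
\cL_{s^{vw}}U=(U_v-U_w)(1_{\{v\}}-1_{\{w\}})\quad\text{and}\quad|s^{vw}|\le C^{d(v,w)}.
\end{equation}
Let $\be_1,\dots,\be_k$ be the standard basis of $\R^k$.

\begin{proposition}\label{transfer}
Suppose that $U$ is rigid and that
\begin{equation}\label{sum}
\sum_v|U_v|\,\ell_v^{n-2+\beta}<\infty\quad\text{for all }\beta>0.
\end{equation}
Suppose also that
\begin{equation}\label{green}
\langle U,h\rangle_c=\sum_{i=1}^k\Big(h_{o_i}-\int\varphi\,d\mu_i\Big)\be_i
\end{equation}
whenever $\varphi\in C_c^\infty(\R^n)$ and $h_v=\varphi(\xi_v)+O(\ell_v^\beta)$ for some $\beta\in(0,1]$. Then for some $t\in\cT$, the operator $L=\dv a_t\nabla$ satisfies $\omega_L^{X_i}=\mu_i$ for $1\le i\le k$.
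\end{proposition}

\begin{proof}
An edge $e$ lies in the support of at most $C^m$ of the $s^{vw}$ with $d(v,w)=m$. So if $\eta$ is small,
$$\sum_{\{v,w\}}|r_{vw}(t)|\,|s_e^{vw}|\le c_e\sum_{m\ge1}(C\eta)^m\le\tfrac12c_e.$$
Thus $t\mapsto c-\sum r_{vw}(t)s^{vw}$ maps the compact convex set $\cT$ continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point $t$.

Let $h$ be the solution with data $\varphi$ for $a_t$. It is H\"older continuous up to $E$, so $h_v=\varphi(\xi_v)+O(\ell_v^\beta)$, and $|h_v-h_w|\le C_hC^{d(v,w)}\ell_v^\beta$ with $C$ independent of $h$ and $\eta$. By \eqref{rsmall} and \eqref{sum}, all the sums that follow converge absolutely. By \eqref{rigid}, $\langle U,h\rangle_{s^{vw}}=(U_v-U_w)(h_v-h_w)$. Since $c=t+\sum r_{vw}s^{vw}$,
$$\langle U,h\rangle_c=\langle U,h\rangle_{t+r}=\sum_vU_v\sum_{w\ne v}(t_{vw}+r_{vw})(h_v-h_w)=0$$
by \eqref{harm}. Now \eqref{green} says that $h(X_i)=\int\varphi\,d\mu_i$.
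\end{proof}

\section{The vector of Green functions}\label{S3}

Recall that $\Omega$ is \emph{uniform} when two conditions hold. Each ball $B(\xi,r)$, with $\xi\in E$ and $r\le\diam E$, contains a Whitney cube of side $\approx r$. And two Whitney cubes of comparable sizes, whose distance is at most comparable to these sizes, are joined by a chain of boundedly many Whitney cubes.

In this section either $n\ge3$ and $\Omega$ is uniform, or $\Omega=\R^2\sm K$ and $k=2$. We assume \eqref{adm} and \eqref{hol}, and build a network to which Proposition \ref{transfer} applies. Set $\mu=\frac1k\sum\mu_i$, which also satisfies \eqref{adm}, and write $\mu_i=kf_i\mu$. The map $f=(f_1,\dots,f_k)$ is H\"older continuous, its coordinates are positive with sum $1$, and $\int f\,d\mu=\one/k$, where $\one=(1,\dots,1)$.

We start with a scalar Green function $g$ for $\mu$, on a graph in the style of the hyperbolic fillings of \cite{BoP}.

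\begin{lemma}\label{flow}
There is a graph of bounded degree, whose vertices form finite generations $T_j$, $j\ge j_0$, and whose edges join a parent in $T_j$ to a child in $T_{j+1}$, with the following data. Each vertex has a point $\xi_x\in E$ and numbers $\ell_x,g_x,m_x>0$, and each edge has a flux $\theta_{xy}>0$.
\begin{enumerate}
\item The sum of $\theta_{xy}$ over the children of $x$ is $m_x$, and so is the sum over its parents if $x\notin T_{j_0}$. The measures $\sum_{x\in T_j}m_x\delta_{\xi_x}$ have mass $1$ and tend weakly to $\mu$.
\item If $y$ is a child of $x$, then $\ell_y\approx\ell_x$, $\theta_{xy}\approx g_x\ell_x^{n-2}$, and $C^{-1}\le g_y/g_x\le1-C^{-1}$.
\item For some $b>0$, $\ell_x\le Cg_x^b$. Every descendant $y$ of $x$ satisfies $|\xi_y-\xi_x|\le C\ell_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $K$ we use a binary tree. Split the part of $K$ in each square of the construction into its left and right halves, and each half into its two squares. For each resulting piece $K_x$, take $\xi_x\in K_x$, $\ell_x=\diam K_x$ and $g_x=m_x=\mu(K_x)$, and set $\theta_{xy}=m_y$. The three properties follow from doubling.

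When $n\ge3$, set $g(\xi,r)=r^{2-n}\mu(B(\xi,r))$. By \eqref{adm}, for some $b>0$,
\begin{equation}\label{gpow}
C^{-1}(r/R)^{1/b}\le g(\xi,r)/g(\xi,R)\le C(r/R)^\alpha\quad\text{for }r\le R\le\diam E.
\end{equation}
For a Whitney cube $Q$ of side $\ell(Q)\le\diam E$, let $\xi_Q\in E$ be closest to $Q$. Fix a large constant $C_0$, and let $T_j$ be the set of pairs $x=(Q,j)$ such that $C_0^{-1}\le2^jg(\xi_Q,\ell(Q))\le C_0$. Set $\xi_x=\xi_Q$, $\ell_x=\ell(Q)$ and $g_x=2^{-j}$.

We use Christ's cubes \cite{Ch}. These form nested partitions of $E$, up to a $\mu$-null set, and each cube contains a surface ball of comparable size. Let $E_x$ be the union of the cubes, of a generation of size $\approx\ell_x$, that meet $B(\xi_x,C_0\ell_x)$. For $j$ large and $\xi\in E$, there is $r$ with $g(\xi,r)\approx2^{-j}$, and a Whitney cube of side $\approx r$ in $B(\xi,r)$. So the $E_x$, $x\in T_j$, cover almost all of $E$.

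If $E_x$ meets $E_y$, and the generations of $x$ and $y$ differ by at most $1$, then $\ell_x\approx\ell_y$ by \eqref{gpow}. Hence the overlap is bounded. Also, $E_x\cap E_y$ then contains a cube of size $\approx\ell_x$, and its measure is $\approx g_x\ell_x^{n-2}$. Set
$$\psi_x=1_{E_x}\Big/\sum_{x'\in T_j}1_{E_{x'}},\qquad m_x=\int\psi_x\,d\mu,\qquad\theta_{xy}=\int\psi_x\psi_y\,d\mu,$$
and join $x\in T_j$ to $y\in T_{j+1}$ when $\theta_{xy}>0$.

Only the estimate on descendants remains. By \eqref{gpow} and doubling, $\rho(\xi,\xi')=g(\xi,|\xi-\xi'|)$ is comparable to a quasidistance, so a small power of $\rho$ is comparable to a distance \cite[Proposition 14.5]{He}. Along an edge from $T_j$ to $T_{j+1}$ we have $\rho\le C2^{-j}$. Summing a geometric series, $\rho(\xi_x,\xi_y)\le Cg_x$ for every descendant $y$ of $x$. Then $|\xi_y-\xi_x|\le C\ell_x$ by \eqref{gpow}.
\end{proof}

Notice that $g_x$ and $\ell_x$ decay exponentially with the generation. With the conductances $c_{xy}=\theta_{xy}/|g_x-g_y|\approx\ell_x^{n-2}$, property (1) reads
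\begin{equation}\label{gharm}
\sum_yc_{xy}(g_x-g_y)=0\quad\text{for }x\notin T_{j_0}.
\end{equation}

Next we extend $f$ to the graph. Start at $x$, go to a child $y$ with probability $\theta_{xy}/m_x$, and repeat. By (3) the associated points of $E$ converge. Let $F_x$ be the expected value of $f$ at the limit. There is $\gamma>0$ such that, when $y$ runs over the children of $x$,
\begin{equation}\label{F}
\sum_y\theta_{xy}(F_y-F_x)=0\quad\text{and}\quad|F_x-f(\xi_x)|+|F_y-F_x|\le Cg_x^{2\gamma}.
\end{equation}

Fix a large $J$ and keep the generations $j\ge J$. Replace each vertex $x$ with a \emph{cluster} of $k$ vertices $(x,i)$, and set
\begin{equation}\label{U}
U_{x,i}=g_xF_x+g_x^{1+\gamma}p_i,\quad\text{where }p_i=\be_i-\one/k.
\end{equation}
Add one more cluster $o=\{o_1,\dots,o_k\}$, adjacent to all the clusters of $T_J$, and set
$$U_{o_i}=O_i=\one/k+(1-\sigma)p_i.$$
The small constant $\sigma>0$ does not depend on $J$. We take it so small that the values of $f$ have positive coordinates in the basis $(O_i)$. Our final graph has these vertices, and two of them are joined when they lie in the same cluster or in adjacent clusters.

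The points of a cluster $x$ form a basis of $\R^k$. Let $|\cdot|_x$ be the supremum norm of the coordinates in this basis. If $x\ne o$ and the entries of $z\in\R^k$ have sum zero, then
$$|\lambda g_xF_x+g_x^{1+\gamma}z|_x\approx|\lambda|+|z|.$$
So by \eqref{F}, the norms of adjacent clusters are uniformly comparable.

Call a finitely supported load $\Phi$ \emph{balanced} if $\sum\Phi_v=0$ and $\sum U_v\wedge\Phi_v=0$. The load $\cL_sU$ is balanced for every finitely supported $s$. Here is the converse.

\begin{lemma}\label{static}
Let $\Phi$ be a balanced load carried by a connected set of $m$ clusters, one of which is $x$. Then $\Phi=\cL_sU$ for a stress $s$ carried by the edges within this set, with $|s|\le C^m\max_v|\Phi_v|_x$. If $o$ is not in the set, $C$ does not depend on $J$.
\end{lemma}

\begin{proof}
If $m=1$, write $\Phi_{x,i}=\sum_{i'}\Phi_{ii'}U_{x,i'}$. Balance means that the matrix $(\Phi_{ii'})$ is symmetric and its rows have sum zero. So $s_{ii'}=-\Phi_{ii'}$ works.

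Otherwise choose a cluster $y\ne x$ whose removal leaves the set connected, and a cluster $y'$ of the set adjacent to it. Let $w$ be a vertex of $y$. The coordinates of $U_w$ in the basis of $y'$ are bounded, and their sum is $g_y/g_{y'}$, with the convention $g_o=1$. In this basis the $k$ vectors $U_w-U_{y',i}$ have determinant $\pm(1-g_y/g_{y'})$, which is bounded away from zero. So $\Phi_w$ is a combination of them, with coefficients at most $C|\Phi_w|_{y'}$. Use these coefficients as stresses on the edges from $w$ to $y'$, and subtract the resulting load from $\Phi$. After doing this for each $w$, we have a balanced load on $m-1$ clusters.

To get the bound, root a spanning tree at $x$ and always take for $y'$ the neighbor of $y$ toward $x$. Each original force is then moved at most $m$ times, and each move or change of norm costs a factor $C$.
\end{proof}

Applying Lemma \ref{static} along a shortest path from $v$ to $w$, we see that $U$ is rigid. Also \eqref{sum} holds, because $\sum_{x\in T_j}g_x\ell_x^{n-2}\le C$.

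\ms
We now choose conductances $c_{vw}\approx\ell_v^{n-2}$ such that
\begin{equation}\label{equil}
\cL_cU(o_i)=\be_i,\quad\text{and}\quad\cL_cU=0\text{ at all the other vertices.}
\end{equation}
First leave $o$ aside. For adjacent clusters $x$ and $y$, give the edge from $(x,i)$ to $(y,i')$ the conductance $c_{xy}\pi_{ii'}$, where $\pi_{ii'}=(1-\sigma)\delta_{ii'}+\sigma/k$. Give the edges inside $x$ the conductance $\kappa_x/k$, where
$$\kappa_xg_x^{1+\gamma}=\sum_yc_{xy}\big((1-\sigma)g_y^{1+\gamma}-g_x^{1+\gamma}\big),$$
and $y$ runs over all the neighbors of $x$ in the graph of Lemma \ref{flow}. By \eqref{gharm}, property (2), and the strict convexity of $g\mapsto g^{1+\gamma}$, we have $\kappa_x\approx\ell_x^{n-2}$ if $\sigma$ is small.

Call $c'$ these conductances. Since $\sum_ip_i=0$, the choice of $\kappa_x$ cancels the terms in $p_i$. For $x$ of generation larger than $J$ we are left with
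$$\cL_{c'}U(x,i)=\sum_yc_{xy}(g_xF_x-g_yF_y)=\sum_yc_{xy}g_y(F_x-F_y).$$
On these generations, $\cL_{c'}U$ is therefore the sum of the loads $\Phi^x$ defined as follows, with $y$ running over the children of $x$:
$$\Phi^x_{x,i}=\sum_yc_{xy}g_y(F_x-F_y),\qquad\Phi^x_{y,i}=c_{xy}g_x(F_y-F_x).$$
The total force of $\Phi^x$ is $k\sum_y\theta_{xy}(F_y-F_x)=0$. Its moment is
$$k\sum_yc_{xy}g_xg_y\big(F_x\wedge(F_x-F_y)+F_y\wedge(F_y-F_x)\big)=0.$$
So $\Phi^x$ is balanced, and $|\Phi^x|_x\le Cg_x^\gamma\ell_x^{n-2}$ by \eqref{F}. Lemma \ref{static} gives $\Phi^x=\cL_{s^x}U$, with $|s^x|\le Cg_x^\gamma\ell_x^{n-2}$. Set $c=c'-\sum_xs^x$. Then $c/c'=1+O(g_x^\gamma)$ near $x$, so $c\approx c'$ if $J$ is large. And $\cL_cU=0$ on the generations larger than $J$.

If $v=(x,i)$, $w=(y,i')$, and $y$ is a child of $x$, then
\begin{equation}\label{flux}
c_{vw}(U_v-U_w)=\pi_{ii'}\theta_{xy}\big(f(\xi_x)+O(g_x^\gamma)\big).
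\end{equation}

It remains to attach $o$. For $v=(x,i)$ with $x\in T_J$, let $\Phi_v$ be the value of $\cL_cU(v)$ obtained so far. Then $\Phi_v=m_x(f(\xi_x)+o(1))$, where $o(1)$ tends to $0$ uniformly as $J\to\infty$. Sum $\cL_cU$ and $U\wedge\cL_cU$ over the generations $J$ to $j$. Only the edges from $T_j$ to $T_{j+1}$ contribute, and as $j\to\infty$, \eqref{flux} gives the exact identities
\begin{equation}\label{top}
\sum_v\Phi_v=k\int f\,d\mu=\one,\qquad\sum_vU_v\wedge\Phi_v=0.
\end{equation}
Define the conductances $c_{o_iv}$ by $\Phi_v=\sum_ic_{o_iv}(O_i-U_v)$. This gives \eqref{equil} on generation $J$. Since $U_v=o(1)$, the numbers $c_{o_iv}/m_x$ are, up to $o(1)$, the coordinates of $f(\xi_x)$ in the basis $(O_i)$. So they are positive, and $\sum_vc_{o_iv}=1+o(1)$.

The edges inside $o$ must produce the load
$$\be_i-\sum_vc_{o_iv}(O_i-U_v)=\sigma p_i+o(1).$$
It is balanced, by \eqref{top} and because $\sum_iO_i\wedge\be_i=0$. The case $m=1$ of Lemma \ref{static} yields $c_{o_io_{i'}}=\frac{\sigma}{k(1-\sigma)}+o(1)$, which is positive. We fix $J$ large, and \eqref{equil} holds.

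To check \eqref{green}, multiply \eqref{equil} by $h$ and sum over $o$ and the generations up to $j$. We find that $\sum_ih_{o_i}\be_i$ is a partial sum of $\langle U,h\rangle_c$, plus the sum of $c_{vw}(U_v-U_w)h_v$ over the edges from $T_j$ to $T_{j+1}$. By \eqref{flux} the latter tends to $k\int\varphi f\,d\mu=\sum_i\be_i\int\varphi\,d\mu_i$, as needed.

\ms
We still have to draw the graph in $\Omega$, in such a way that $\ell_v\approx\ell_x$ and $|\xi_v-\xi_x|\le C\ell_x$ for $v=(x,i)$. It is enough to embed it with polygonal edges, using finitely many local patterns up to similarities. Indeed, for $N$ large we can then cut each edge in the middle, and give each vertex the tiles along its half edges. We also give $o_i$ a neighborhood of $X_i$. The remaining tiles are distributed in rounds, each tile joining a cell with which it shares a face. In the embeddings below, every tile is within a bounded number of steps of an assigned one, so boundedly many rounds suffice.

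Suppose $n\ge3$. Put $o_i$ at $X_i$, and the vertices of the cluster $(Q,j)$ at distinct points of $Q$. Since $\Omega$ is uniform, each edge can follow a chain of boundedly many Whitney cubes, and then each cube is used boundedly many times. Let the edges cross the faces at distinct points of a fixed fine grid. Inside each cube, join the relevant points by disjoint polygonal arcs. This is possible because $n\ge3$, and only finitely many patterns are needed.

Every small Whitney cube carries clusters for an interval of values of $j$. If $C_0$ is large, the intervals of two touching cubes $Q,Q'$ share two consecutive values, and $(Q,j)$ is adjacent to $(Q,j+1)$ and $(Q',j+1)$ whenever these clusters exist. So cells that touch are at bounded graph distance.

\ms
Now suppose that $\Omega=\R^2\sm K$ and $k=2$. We first make the graph planar. For each cluster, including $o$, $U_{x,1}-U_{x,2}$ is a positive multiple of $\be_1-\be_2$. So two adjacent clusters $x,y$ span a trapezoid in $\R^2$. Its diagonals $[U_{x,1},U_{y,2}]$ and $[U_{x,2},U_{y,1}]$ cut each other in proportions $\lambda$ and $1-\lambda$ that are bounded below.

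Insert a vertex $z_{xy}$, with $U$ equal to the crossing point there, and split each diagonal into two edges. Replace any stress $s$ on a diagonal, and in particular its conductance, with $s/\lambda$ and $s/(1-\lambda)$ on the corresponding parts. This changes neither $\cL_sU$ nor $\langle U,h\rangle_s$, so \eqref{green} still holds. So does \eqref{sum}. The map $U$ is still rigid, since a force at $z_{xy}$ can be moved to the cluster $x$ as in the proof of Lemma \ref{static}.

Surround each piece $K_x$ with a rectangle $S_x$. For a square of side $s$ we enlarge the square by $s/4$ on each side, and for its two halves we enlarge their convex hulls by $s/8$. Put $(x,1)$ and $(x,2)$ at the midpoints of the top and bottom sides of $S_x$. If $y,y'$ are the children of $x$, then $S_x\sm(S_y\cup S_{y'})$ has one of two shapes. It is homeomorphic to a disc with two holes side by side, with the vertices of index $1$ at the tops of the three circles and those of index $2$ at the bottoms.

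In this model, join $(x,i)$ to $(y,i)$ and $(y',i)$. A hexagon is left between the holes. Place in it, from left to right, the edge inside $y$, the vertex $z_{xy}$, the vertex $z_{xy'}$, and the edge inside $y'$. Each of the two vertices can be joined to its four neighbors without crossings.

The exterior of the $S_x$, $x\in T_J$, is homeomorphic to a sphere with holes along the equator, with $X_1$ and $X_2$ at the north and south poles. Join $o_1$ to the tops of the holes and $o_2$ to their bottoms. To the east of each hole $x$, place the edge inside $x$ and then $z_{ox}$ with its four edges. Finally join $o_1$ to $o_2$ along a free meridian. This completes the drawing.

\section{The main theorem}\label{S4}

\begin{theorem}\label{main}
Assume that we are in one of the following two cases.
\begin{itemize}
\item[(a)] $n\ge3$, $\Omega\subset\R^n$ is a uniform domain with compact boundary $E$ that satisfies the capacity density condition, and $k\ge1$ is arbitrary.
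\item[(b)] $E=K$ is the four corners Cantor set, $\Omega=\R^2\sm K$, and $k\le2$.
\end{itemize}
Let $X_1,\dots,X_k$ be distinct points of $\Omega$, one of which may be $\infty$ if $\Omega$ is unbounded. Let $\mu_1,\dots,\mu_k$ be probability measures on $E$. The following are equivalent.
\begin{enumerate}
\item There is a uniformly elliptic operator $L=\dv A\nabla$, with $A$ real, bounded, measurable and not necessarily symmetric, such that $\omega_L^{X_i}=\mu_i$ for all $i$.
\item The measure $\mu_1$ satisfies \eqref{adm}, and \eqref{hol} holds.
\item There is a function $a\in C^\infty(\Omega)$, with $C^{-1}\le a\le C$, such that $L=\dv a\nabla$ satisfies $\omega_L^{X_i}=\mu_i$ for all $i$.
\end{enumerate}
In case {\rm(b)}, if $X_1=\infty$ and $X_2\in B(0,1)$, we can take $a=1$ outside of $B(0,1)$.
\end{theorem}

\begin{proof}
Clearly (3) implies (1). Section \ref{S3} and Proposition \ref{transfer} show that (2) implies (3). In case (b) with $k=1$, just add a second pole and take $\mu_2=\mu_1$. For the last sentence, choose the last homeomorphism of Section \ref{S3} so that a small cap around the north pole covers a neighborhood of $\R^2\sm B(0,1)$, and give this region to $o_1$. Then $a=\Lambda$ outside of $B(0,1)$, and we divide $a$ by $\Lambda$.

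That (1) implies (2) is classical. Let $G_i$ be the Green function of the adjoint operator with pole $X_i$. Near $E$ it is a positive solution that vanishes on $E$, and $\int\varphi\,d\mu_i=-\int A^T\nabla G_i\cdot\nabla\varphi$ when $\varphi$ is supported near $E$. Let $Y_{\xi,r}$ be the center of a Whitney cube of side $\approx r$ in $B(\xi,r)$. For small $r$ and $Y\in\Omega\cap B(\xi,r)$,
$$\mu_i(B(\xi,r))\approx r^{n-2}G_i(Y_{\xi,r}),\qquad G_i(Y)\le C\Big(\frac{|Y-\xi|}r\Big)^\alpha G_i(Y_{\xi,r}).$$
Moreover, by the boundary Harnack principle, $G_i/G_1$ extends to $E$ as a positive H\"older continuous function. These local estimates go back to \cite{CFMS,JK}; see \cite{AHMT,LS} for uniform domains.

The two displayed estimates and Harnack's inequality give \eqref{adm}. If $mG_1\le G_i\le m'G_1$ near a point of $E$, the two differences, extended by zero, are subsolutions there. Hence $m\mu_1\le\mu_i\le m'\mu_1$ near that point. So $d\mu_i/d\mu_1$ is the boundary value of $G_i/G_1$, and \eqref{hol} follows.
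\end{proof}

In case (b), with $X_1=\infty$ and the natural measure for $\mu_1$, we recover the theorem of \cite{DM}. The coefficient is now smooth, and the measure at a second pole can be any probability measure with a positive H\"older density, including $\mu_1$ itself.

In case (a), if $E$ is Ahlfors regular of dimension larger than $n-2$, the elliptic measure can be made equal to the normalized Hausdorff measure at any finite set of poles. The end of \cite{DM} asks about products of three Cantor sets in $\R^3$. Our result applies to the product of three copies of a self-similar Cantor set with two branches as soon as each has dimension larger than $1/3$. At $1/3$ the product is polar.

\section{Variants and limitations}\label{S5}

We first show that \underbar{three poles} are too many in case (b). The obstruction comes from the maximum principle and planar topology, as in the theory of $\sigma$-harmonic mappings \cite{AN}.

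\begin{theorem}\label{three}
Let $L=\dv A\nabla$ be any uniformly elliptic operator on $\R^2\sm K$, and let $X_1,X_2,X_3$ be distinct poles. Let $f_i$ be the continuous density of $\omega_L^{X_i}$ with respect to the sum of the three measures, so that $f=(f_1,f_2,f_3)$ maps $K$ into a triangle. Then $f^{-1}(y)$ is finite for almost every $y$ in this triangle.
\end{theorem}

Here are measures that satisfy \eqref{adm} and \eqref{hol} but not this condition. For $\xi\in K$, let $\epsilon_m(\xi)=\pm1$ tell whether the square of generation $m$ that contains $\xi$ lies on the right or the left of its parent. Set
$$s_1=\sum_{m\ge1}2^{-m-2}\epsilon_{2m},\quad s_2=\sum_{m\ge1}2^{-m-2}\epsilon_{2m-1},\quad f=\tfrac13(1+s_1,1+s_2,1-s_1-s_2),$$
and let $\mu_i$ be $3f_i$ times the natural measure. The $f_i$ are positive and H\"older continuous. But the image of $f$ is a parallelogram, and all its nonempty fibers are infinite, since $f$ depends only on the first coordinate of $\xi$. So no operator has these three elliptic measures, wherever the poles are.

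\begin{proof}[Proof of Theorem \ref{three}]
Set $v=(G_1,G_2,G_3)/(G_1+G_2+G_3)$. As we saw in Section \ref{S4}, $v$ extends continuously to the Riemann sphere $S^2$, with $v=f$ on $K$. Also $v(X_i)=\be_i$. We identify the plane of the triangle with $\R^2$.

For $y\in\R^2$ and a unit vector $e$, set $W_e=\{e\cdot(v-y)>0\}\subset S^2$. Away from $K$ and the poles, $e\cdot(v-y)$ has the sign of a linear combination of the $G_i$. By the maximum principle, each component of $W_e$ contains a pole. For the same reason each component of $\{e\cdot(v-y)<\varepsilon\}$ contains a pole. Letting $\varepsilon\to0$, so does each component of the compact set $S^2\sm W_e$.

We now choose $y$. Let $q_{ij}(e)$ be the supremum, over the paths from $X_i$ to $X_j$, of the minimum of $e\cdot v$ on the path; we allow $i=j$. This is a Lipschitz function of $e$. The area formula, applied to $(e,t)\mapsto q_{ij}(e)e+te^\perp$ on compact sets, shows that for almost every $y$ the equations $q_{ij}(e)=e\cdot y$ have finitely many solutions. Remove these directions and their opposites from the circle. On each remaining arc, the way in which the poles are distributed among the components of $W_e$ and $S^2\sm W_e$ does not depend on $e$.

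Next, away from $K$ and the poles, $v\in W^{1,p}_{\rm loc}$ for some $p>2$ \cite{Me}. By the area formula for such maps \cite{MM}, the set $Z=v^{-1}(y)$ has a countable intersection with $\Omega$ for almost every $y$. Then $Z$ is totally disconnected. Fix $y$ with both properties and with $Z\ne\emptyset$. We show that $Z$ is finite.

Consider the open set $Y=\{(z,e)\in S^2\times S^1\,;\,z\in W_e\}$. It is a bundle of open half circles over $S^2\sm Z$. By Alexander duality, it is enough to show that $H_1(Y;\R)$ has finite dimension. By Poincar\'e duality, this space is $H_c^2(Y;\R)$.

Let $p:Y\to S^1$ be the second projection. The stalk at $e$ of the sheaf $R^mp_!\R$ is $H_c^m(W_e)\simeq H_{2-m}(W_e)$; see \cite{Iv}. We have $H_2(W_e)=0$, and $H_0(W_e)$ is generated by the poles. Winding numbers identify $H_1(W_e)$ with the functions on the poles outside $W_e$ that are constant on each component of $S^2\sm W_e$, modulo constants. So all the stalks have finite dimension.

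A cycle in $W_e$ also lies in $W_{e'}$ for $e'$ near $e$. On each of our arcs, the description above shows that a basis of cycles for $W_e$ remains a basis for $W_{e'}$. So the sheaves are locally constant there. By the Leray spectral sequence, the part of $Y$ above each arc has finite dimensional cohomology with compact supports. The same holds above each of the finitely many removed directions. The exact sequence of an open set and its complement now shows that $H_c^2(Y)$ has finite dimension.
\end{proof}

We now turn to \underbar{other Cantor sets}. David and Mayboroda ask whether a totally unrectifiable set like $K$ carries a good operator. Without some access to the boundary, the answer can be negative even for one pole.

\begin{theorem}\label{bad}
There is a totally unrectifiable Cantor set $K'\subset\R^2$, Ahlfors regular of dimension $1$, such that $\omega_L$ is singular with respect to $\H^1_{\vert K'}$ for every uniformly elliptic operator $L=\dv A\nabla$ on $\R^2\sm K'$.
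\end{theorem}

\begin{proof}
Start with the closed unit disc and set $N_j=2^{j+10}$. At step $j$, replace each disc $D=\overline B(z,r)$ with $N_j$ discs of radius $r/N_j$. Half of the centers are equally spaced on the circle $\Sigma=\partial B(z,r/2)$. The other half are equally spaced on $\partial B(z,r/4)$, and we call $D^-$ the union of these inner discs. The new discs are disjoint, and their spacing along each circle is comparable to their radius.

Let $K'$ be the limit set, and $\mu$ the measure that gives each disc a mass equal to its radius. Then $\mu(B(\xi,\rho))\approx\rho$ for $\xi\in K'$ and $\rho\le1$, so $\mu\approx\H^1_{\vert K'}$. Near each of its points, $K'$ looks like two concentric circles at arbitrarily small scales. Being Ahlfors regular, it has no approximate tangent, and so it is totally unrectifiable.

Each $Y\in\Sigma\sm K'$ is within $Cr/N_j$ of a point $\xi\in K'$ such that $B(\xi,r/8)\subset D\sm D^-$. By H\"older continuity at the boundary, there is $\beta>0$, depending on $L$, such that
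$$\omega_L^Y(D^-)\le CN_j^{-\beta}\quad\text{and}\quad1-\omega_L^Y(D)\le CN_j^{-\beta}.$$
For $j$ large, the maximum principle outside $\Sigma$ gives $\omega_L^\infty(D^-)\le2CN_j^{-\beta}\omega_L^\infty(D)$. Sum over $D$ and $j$. By the Borel--Cantelli lemma, $\omega_L^\infty$-almost every point lies in only finitely many sets $D^-$. For $\mu$ these events are independent from one step to the next and have probability $1/2$, so $\mu$-almost every point lies in infinitely many.
\end{proof}

Two questions remain. We do not have a description of the triples of elliptic measures on $K$; Theorem \ref{three} only shows that it must involve more than \eqref{adm} and \eqref{hol}. And our ellipticity constant depends on the poles and the measures, and in particular on $k$, so Theorem \ref{main} does not describe the whole map $X\mapsto\omega_L^X$.

\end{document}
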